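# Bitwise reproducibility of HPC simulations at optimal storage cost: Replay certificates for codes such as IllinoisGRMHD

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations built with different compilers and run on different clusters drift apart. Luo et al. found that IllinoisGRMHD reproduces a neutron star's central density to six to eight digits, and they set bitwise agreement aside as a goal. We prove that every bit of every state can be reproduced, for runs of any length and with value-unsafe optimizations enabled. The original run must round its state after each step and publish a short certificate.

Suppose that two builds, given the same input, differ by at most $\delta$ after one step, and that rounding must move each value by less than $m\delta$. We show that the shortest certificate for large arrays takes

$$-\log_2\cos\frac{\pi}{m+2}\ \sim\ \frac{7.12}{m^2}$$

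bits per value, when a negligible probability of failure is allowed. This rate is attained in near-linear time as the array grows. If failure is forbidden, the optimal rate is $\log_2(1+1/m)$. For $m=1000$ the two rates are $7.1\times10^{-6}$ and $1.4\times10^{-3}$, whereas published rounding logs use 1.6 bits per value. The certificates also give an automatic test for code changes that exceed round-off. All results are theoretical.

## 1. Introduction: bitwise reproducibility

### 1.1 Defining bitwise reproducibility

By a *build* we mean a version of the source code together with a compiler, its flags and a machine. A build reproduces a simulation *bitwise* if it obtains every bit of the recorded state at every step.

Luo et al. [1] studied a weaker notion for IllinoisGRMHD [2], which is part of the Einstein Toolkit. They perturbed the initial data of a TOV star in the fifteenth digit and watched the perturbation grow. From this they adopted $10^{-6}$ as the threshold for round-off agreement after 30 dynamical times. The archived code met the threshold on Expanse and on Stampede2. A later version did not, and they traced the cause to one bug fix.

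Such a threshold belongs to one physical setup and one run length. In an unstable or turbulent flow it can grow until it no longer separates round-off from a bug. Luo et al. also note that identifying value-changing commits requires an expert, and they ask for a more robust test of equality up to round-off.

### 1.2 Bitwise reproducibility challenges

A recent assessment regards bitwise reproducibility as practically infeasible in astrophysical HPC [3]. Existing remedies are of two kinds.

The first kind constrains the arithmetic, by fixing the order of operations and disabling contraction [4] or by specifying correctly rounded results [5]. No extra data are needed, but every kernel and compiler must comply.

The second kind leaves the arithmetic free and stores data that keep a second run in step with the first. Collins et al. [6] store all intermediate values of a weather model, and use them to remove drift and expose errors. Srivastava, Arora and Boneh [7], whose work is the closest to ours, round intermediate values in neural network training and log the rounding directions. Their log takes 1.6 bits per value before a modest gain from compression. They identify this storage as their main limitation.

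The underlying geometric problem is consistent rounding with side information [8]. Here the pigeonhole choice of a shifted grid used in [9] gives $\log_2(m+1)/m$ bits per value. Volume arguments [8, 10] give lower bounds for schemes that never fail.

### 1.3 Bitwise reproducibility with replay certificates

We determine the storage that a remedy of the second kind needs. The main result, Theorem 1, is that a negligible probability of failure lowers the cost from order $1/m$ to order $1/m^2$, with an exact rate for every $m$.

The proof converts arbitrary bounded discrepancies into independent fair bits. The resulting problem is an instance of Steinberg's common reconstruction problem [11], whose rate is known in general as an optimization over test channels. We solve our instance in closed form and give finite-length bounds that match uniformly in $m$. To our knowledge the reduction, the closed form and these bounds are new.

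Several tools are borrowed. The short certificate uses the Poisson matching argument of Li and Anantharam [12]. The fast algorithm uses polar codes [13–16]. Our sine weights are a discrete relative of the density used for noise-resistant rounding in [17], and the same cosine occurs in the capacity of DC-constrained codes [18]. Theorem 2 adapts standard covering and volume arguments, and we include it for comparison and because it is simple to implement.

## 2. Use case study: replaying a time-stepping code

### 2.1 Setup

A simulation consists of $T$ steps, the first of which generates the initial data. Step $t$ reads the state $z_{t-1}$ and produces $N$ numbers. The state includes everything that later steps depend on.

Each output is expressed in a unit and rounded to an integer. The unit is a power of two, either fixed or computed exactly from $z_{t-1}$. It may therefore differ between the star and its atmosphere. We write $F_t(z_{t-1})\in\mathbb Z^N$ for the output of the original build and $F'_t(z_{t-1})$ for that of another build.

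The original build, called the *recorder*, replaces its output by a nearby state $z_t$ and writes a certificate. The other build, called the *replayer*, uses its own output and the certificate to recover $z_t$. Both have access to public random numbers, which are drawn afresh for each step. These do not depend on the data and are not counted as storage. In practice they would come from a seeded generator, but the proofs treat them as truly random.

### 2.2 Parameters and diagnostics

Fix positive integers $\delta$ and $m$.

**Definition.** A *replay scheme* consists of two maps, both of which may use the public random numbers.

- The recorder maps $a\in\mathbb Z^N$ to a certificate $c\in\{0,1\}^\ell$ and a state $z\in\mathbb R^N$. It must always satisfy $\|z-a\|_\infty<m\delta$.
- The replayer maps $b\in\mathbb Z^N$ and $c$ to a state $\hat z$, or rejects.

The scheme has *failure probability at most $\eta$* if $\Pr[\hat z=z]\ge1-\eta$ for every pair $a,b$ with $\|a-b\|_\infty\le\delta$.

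No statistical model of round-off is assumed. The discrepancies may be biased and correlated in any way.

The parameter $m$ measures the precision given up. If builds differ by at most $10^{-14}$ of the local scale in one step, then $m=1000$ perturbs each step by less than $10^{-11}$ of that scale. We write

$$\theta_m=\frac{\pi}{m+2},\qquad r_m=-\ln\cos\theta_m,\qquad R_m=\frac{r_m}{\ln2},\qquad V_m=\frac1{\cos\theta_m}-1 .$$

Both $r_m$ and $V_m$ are of order $m^{-2}$, and both are asymptotic to $\pi^2/(2m^2)$.

### 2.3 Results

#### 2.3.1 The shortest certificate

**Theorem 1.** Let $N,\delta,m\ge1$ be integers and let $0<\eta<1$.

(a) Put $\Lambda=\ln(1/\eta)$. There is a replay scheme with failure probability at most $\eta$ and

$$\ell=\left\lceil\frac{Nr_m+2\sqrt{NV_m\Lambda}+\Lambda}{\ln2}\right\rceil .$$

(b) Put $\Lambda'=\ln(2/(1-\eta))$. Every replay scheme with failure probability at most $\eta$ satisfies, for every integer $\nu\ge0$,

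$$\ell\ln2\ \ge\ Nr_{m+2\nu}-\frac{\sqrt{2N\Lambda'}}{\nu+1}-\Lambda' .$$

(c) There are absolute constants $\kappa,c_0,N_0>0$ such that, for $N\ge N_0$, there is a replay scheme with

$$\ell\le NR_m+O(N^{1-\kappa}\log 2m)$$

and failure probability at most $N^{-c_0\log N}\log_2 2m$. Recording and replaying each take $O(N\log N\log 2m+m)$ operations on real numbers, given a table that depends only on $N$ and $m$.

Appendices A–D contain the proof.

To compare (a) with (b), take $\nu=\lfloor\gamma m\rfloor$ with $\gamma=(N/m^2)^{-1/4}$. Then $r_{m+2\nu}=(1-O(\gamma))r_m$. For $\eta\le1/2$, the two subtracted terms in (b) are $O(\gamma Nr_m)$. Hence the least possible length is

$$\ell=(1+o(1))\,NR_m\qquad\text{whenever}\qquad \frac{N}{m^2\ln(1/\eta)}\to\infty, \tag{1}$$

uniformly in $m$ and $\delta$. The lower bound has the same leading term for any fixed $\eta<1$, so even tolerating 99% failures saves nothing to leading order. Part (c) attains (1) once $N$ exceeds a fixed power of $m$.

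#### 2.3.2 Guaranteed replay

For schemes that never fail we allow prefix-free certificates of variable length.

**Theorem 2.**

(a) For each integer $\gamma\ge1$ there is a scheme that recovers $z$ from every $b$ with $\|a-b\|_\infty\le\delta$. Its expected certificate length is at most

$$N\log_2(1+1/m)+3\lceil N/(\gamma m)\rceil .$$

It uses only integer arithmetic, with $O(e^\gamma N)$ expected operations for recording and $O(N)$ for replaying.

(b) For every scheme with failure probability zero, the supremum over $a$ of the expected length is at least $N\log_2(1+1/m)$.

(c) If the inputs $a$ lie in a known finite range, the scheme in (a) can also tolerate $S$ components with arbitrary discrepancies. This costs $2S$ further integers modulo a prime, and one Reed–Solomon decoding.

Appendix E contains the proof. Part (c) covers cells in which two builds take different branches, for example in a limiter or an atmosphere reset.

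In all three constructions the recorder's perturbations $z_i-a_i$ are independent and symmetric, and their law does not depend on $a$. Also, any state that the replayer outputs satisfies

$$\|\hat z-b\|_\infty<(m+1)\delta, \tag{2}$$

whatever $b$ is. Here the extension in Theorem 2(c) is excluded.

#### 2.3.3 Agreement between clusters

Let

$$d_t=\|F'_t(z_{t-1})-F_t(z_{t-1})\|_\infty$$

be the discrepancy of a single step, with both builds started from the recorded state. For Theorem 1, the builds must be chosen independently of the public random numbers. Theorem 2 needs no such condition.

**Corollary 3.** Apply a scheme with failure probability at most $\eta$ at each step. The probability that $d_t\le\delta$ for all $t$ and yet some replayed state differs from the recorded state is at most $T\eta$.

If $\eta\le1/2$ and $N/(m^2\ln(T/\eta))\to\infty$, the least total storage that achieves overall failure probability $\eta$ is $(1+o(1))NTR_m$. This is optimal among all methods that treat the step maps as black boxes and keep $\|z_t-F_t(z_{t-1})\|_\infty<m\delta$.

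*Proof.* Consider the first step $t$ at which the replay fails. Both builds enter that step with the state $z_{t-1}$. Conditional on the earlier steps, their outputs are independent of the random numbers of step $t$. So the probability that $d_t\le\delta$ and the first failure occurs at $t$ is at most $\eta$. Summing over $t$ gives the first claim.

Theorem 1(a) with failure probability $\eta/T$ gives the upper bound on storage. For the lower bound, take step maps that ignore their input. Any method for the whole run is then a replay scheme for $NT$ values, and Theorem 1(b) applies. ∎

The statement involves no Lyapunov exponent or stability constant. Discrepancies are removed before the dynamics can amplify them, so the result holds equally for a static star and for a chaotic flow.

#### 2.3.4 Comparison between code versions

Add to each step's certificate a $D$-bit digest of $z_t$, given by an independent public random linear map over $\mathbb F_2$. Replay with a new version of the code. Raise an alarm at the first step where the replayer rejects or the digest differs.

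**Corollary 4.** Let $t_1$ be the first step with $d_t>\delta$, and let $t_2$ be the first step with $d_t\ge(2m+1)\delta$. Either may be infinite. Except with probability $T\eta+2^{-D}$, there is no alarm before $t_1$, and if $t_2$ is finite there is an alarm no later than $t_2$.

*Proof.* Let $\tau$ be the first step at which the replay fails. There is no alarm before $\tau$. The digest at step $\tau$ is independent of the two states, so an alarm is raised at $\tau$ except with probability $2^{-D}$.

The proof of Corollary 3 shows that $\tau\ge t_1$ except with probability $T\eta$. If the replay succeeds through step $t$, then (2) and $\|z-a\|_\infty<m\delta$ give $d_t<(2m+1)\delta$. Hence $\tau\le t_2$. ∎

This is a test of the kind requested in [1]. It examines every recorded value, and its thresholds do not grow with the length of the run. The bug fix found in [1] changes the energy density at $t=0$. It would trigger an alarm at the first step in which it moves a recorded value by $(2m+1)\delta$.

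#### 2.3.5 Comparison of certificate sizes

The table gives the bits per step for $N=10^7$. The entries are evaluations of the formulas, not measurements.

| Method | $m=10$ | $m=100$ | $m=1000$ |
|---|---|---|---|
| Rounding log [7], before compression | $1.6\times10^7$ | $1.6\times10^7$ | $1.6\times10^7$ |
| One grid shift per $m$ values, after [9] | $3.5\times10^6$ | $6.7\times10^5$ | $1.0\times10^5$ |
| Theorem 2(a), $\gamma=4$ | $2.1\times10^6$ | $2.2\times10^5$ | $2.2\times10^4$ |
| Lower bound if failure is forbidden | $1.4\times10^6$ | $1.4\times10^5$ | $1.4\times10^4$ |
| Theorem 1(a), $\eta=2^{-64}$ | $5.1\times10^5$ | $8.2\times10^3$ | $270$ |

## 3. Conclusions

A bound on the discrepancy of one step is enough for bitwise agreement over a whole run. The optimal storage is $-\log_2\cos(\pi/(m+2))$ bits per value. Each further decimal digit given up therefore shortens the certificate about a hundredfold, within the range of (1). It shortens it only tenfold if failure is forbidden.

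The results have the following limits.

- **The bound $\delta$ is a hypothesis.** We have not measured it for IllinoisGRMHD. Iterative primitive recovery and discontinuous switches may require a larger $\delta$, rounding before the switch, or Theorem 2(c).
- **The reproduced run is the rounded run.** Its perturbations can be $m$ times the one-step tolerance and must be acceptable physically. Runs completed without rounding cannot be certified afterwards.
- **The optimal rate is not yet practical.** The scheme of Theorem 1(a) takes exponential time. That of Theorem 1(c) is fast, but our bound on its excess length is useful only for very large $N$. Theorem 2(a) is the scheme suited to present array sizes.

## 4. Future work

The next step is to add the scheme of Theorem 2 to the Einstein Toolkit and measure $d_t$ across clusters. The main theoretical question is whether a fast scheme can attain (1) over its whole range, with $N$ only slightly larger than $m^2$.

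## Data and code availability

No data were generated and no code was run for this study.

## Appendix A. Steps to reduce round-off differences to fair bits

### A.1 Sine weights

Write $\theta=\theta_m$, and define

$$\phi_j=\sin((j+1)\theta),\qquad \Phi=\sum_{j=0}^m\phi_j^2,\qquad p_k=\frac{\phi_{k-1}\phi_k}{\Phi\cos\theta},\qquad g_j=\frac{\phi_j^2}{\Phi}.$$

We use $0\le j\le m$ and $0\le k\le m+1$. Since $\phi_{-1}=\phi_{m+1}=0$, we have $p_0=p_{m+1}=0$. For $1\le k\le m$ and $x\in\{0,1\}$, put

$$\lambda_k=\ln\frac{\phi_k}{\phi_{k-1}},\qquad \iota(k,x)=\ln\frac{p_k}{g_{k-x}} .$$

**Lemma 5.** The weights $p$ form a probability distribution on $\{1,\dots,m\}$. If $K\sim p$ and $X$ is an independent fair bit, then $K-X\sim g$. Moreover,

$$p_j+p_{j+1}=2g_j, \tag{3}$$

$$\iota(k,x)=r_m+(2x-1)\lambda_k, \tag{4}$$

$$\mathbb E\cosh\lambda_K\le1+V_m,\qquad -\frac1{m+1-k}\le\lambda_k\le\frac1k . \tag{5}$$

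In particular, $H(K-X)-H(K)=R_m$ bits.

*Proof.* The identity $\phi_{j-1}+\phi_{j+1}=2\phi_j\cos\theta$ gives (3). Summing (3) over $j$ shows that $p$ has total mass one, and (3) then says that $K-X\sim g$.

Equation (4) follows by substitution. Taking its expectation gives the entropy difference. Next,

$$\mathbb E\cosh\lambda_K=\sum_{k=1}^m\frac{\phi_{k-1}^2+\phi_k^2}{2\Phi\cos\theta}\le\frac1{\cos\theta}.$$

Since $\sin y/y$ decreases on $(0,\pi)$, we have $\lambda_k\le\ln((k+1)/k)\le1/k$. The symmetry $\phi_{m-j}=\phi_j$ gives $\lambda_{m+1-k}=-\lambda_k$, which yields the lower bound. ∎

### A.2 Random grids

Let $q=2^L$ be the least power of two exceeding $m$, so that $q\le2m$. Draw independent public signs $s_i\in\{\pm1\}$ and offsets $u_i\in\{0,\dots,2\delta q-1\}$, all uniformly. The recorder and the replayer compute, respectively,

$$\alpha_i=\left\lfloor\frac{s_ia_i+u_i+\delta}{2\delta}\right\rfloor,\qquad \beta_i=\left\lfloor\frac{s_ib_i+u_i}{2\delta}\right\rfloor .$$

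Write $A_i$ and $B_i$ for their residues modulo $q$. An integer label $w$ stands for the value

$$z_i(w)=s_i\left(2\delta w+(m+1)\delta-u_i-\tfrac12\right).$$

**Lemma 6.**

(i) If $\|a-b\|_\infty\le\delta$, then $X_i=\alpha_i-\beta_i\in\{0,1\}$. The $2N$ variables $A_i,X_i$ are independent and uniform.

(ii) If $1\le\alpha_i-w\le m$, then $|z_i(w)-a_i|<m\delta$.

(iii) If $0\le\beta_i-w\le m$, then $|z_i(w)-b_i|<(m+1)\delta$.

*Proof.* Drop the index $i$. Write $sa+u+\delta=2\delta\alpha+e$ with $0\le e\le2\delta-1$. Given $s$, the pair $(A,e)$ is uniform.

We have $sb+u=2\delta\alpha+e-f$, where $f=\delta+s(a-b)$ lies in $[0,2\delta]$. So $X=1$ if $e<f$, and $X=0$ otherwise. Thus

$$\Pr[X=1\mid A,s]=\frac12+\frac{s(a-b)}{2\delta}.$$

The sign $s$ is independent of $A$, and averaging over it gives $1/2$. Different components use independent random numbers, which proves (i).

Part (ii) follows from

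$$s(a-z(w))=2\delta(\alpha-w)+e-(m+2)\delta+\tfrac12 . \tag{6}$$

Similarly, $s(b-z(w))=2\delta(\beta-w)+e'-(m+1)\delta+\frac12$ for some $0\le e'\le2\delta-1$. This proves (iii). ∎

In every construction below, the recorder draws independent, identically distributed $K_i\in\{1,\dots,m\}$, independently of $(s,u)$. It outputs the labels $w_i=\alpha_i-K_i$. By (6), the perturbations have the properties stated in section 2.3.2.

The replayer finds numbers $J_i\in\{0,\dots,m\}$ and outputs the labels $\beta_i-J_i$, or else rejects. This gives (2). It succeeds if $J_i=K_i-X_i$ for all $i$.

For Theorem 1 it is enough that the replayer learns $Y=w\bmod q$. Indeed, $K_i-X_i\equiv B_i-Y_i\pmod q$, and the numbers $0,\dots,m$ are distinct modulo $q$.

## Appendix B. Steps to build the shortest certificate

We prove Theorem 1(a). Regard $p$ and $g$ as distributions on $\mathbb Z_q$. For $y\in\mathbb Z_q^N$, put

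$$P(y)=\prod_ip_{A_i-y_i},\qquad G(y)=\prod_ig_{B_i-y_i}.$$

For each $y$, draw a public exponential variable $E_y$ of mean one and a public uniform string $h(y)\in\{0,1\}^\ell$. All of these are independent.

The recorder selects the $Y$ that minimizes $E_y/P(y)$ and publishes $c=h(Y)$. The replayer minimizes $E_y/G(y)$ over those $y$ with $h(y)=c$ and $G(y)>0$. It rejects if there are none.

Condition on $(s,u)$. By the standard properties of competing exponential variables, $Y$ has law $P$, and $\tau=E_Y/P(Y)$ is an independent exponential variable of mean one. Given $(Y,\tau)$, each $E_y$ with $y\ne Y$ equals $\tau P(y)$ plus an exponential variable of mean one. In particular, the $K_i\equiv A_i-Y_i$ are independent with law $p$, independently of $(s,u)$, and $G(Y)>0$.

A candidate $y\ne Y$ can win for the replayer only if $h(y)=h(Y)$ and

$$E_y\le\tau\,G(y)\,\frac{P(Y)}{G(Y)}.$$

The conditional probability of this event is at most $2^{-\ell}\tau G(y)P(Y)/G(Y)$. Sum over $y$ and average over $\tau$. The failure probability given $(s,u,Y)$ is then at most

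$$\min\{1,2^{-\ell}e^{I}\},\qquad I=\sum_i\iota(K_i,X_i).$$

For $0\le\sigma\le1$ we have $\min\{1,y\}\le y^\sigma$. Comparing power series also gives $\cosh\sigma\lambda-1\le\sigma^2(\cosh\lambda-1)$. By Lemma 6(i), (4) and (5),

$$\mathbb E\,e^{\sigma\iota(K_i,X_i)}=e^{\sigma r_m}\,\mathbb E\cosh(\sigma\lambda_{K_i})\le e^{\sigma r_m+\sigma^2V_m}.$$

The failure probability is therefore at most $\exp(-\sigma\Delta+\sigma^2NV_m)$, where

$$\Delta=\ell\ln2-Nr_m\ge2\sqrt{NV_m\Lambda}+\Lambda .$$

If $\Lambda\le NV_m$, take $\sigma=\sqrt{\Lambda/(NV_m)}$. Otherwise take $\sigma=1$. In both cases the exponent is at most $-\Lambda$. ∎

## Appendix C. Steps to rule out shorter certificates

We prove Theorem 1(b). Let $M=m+2\nu$. In this appendix, $p$, $g$, $\lambda$ and $\iota$ are the quantities of Lemma 5 with $M$ in place of $m$.

**Step 1: a hard distribution.** Draw $a$ uniformly from $\{1,\dots,\Omega\}^N$, and draw independent fair bits $X_i$. Set $b_i=a_i+\delta-2\delta X_i$.

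By averaging, we can fix all of the scheme's random numbers so that it succeeds with probability at least $1-\eta$ over $(a,X)$. Now $z$ and $c$ are functions of $a$. Define

$$k_i=\left\lfloor\frac{a_i-z_i+m\delta}{2\delta}\right\rfloor+\nu+1,\qquad I=\sum_i\iota(k_i,X_i).$$

The accuracy requirement gives $\nu+1\le k_i\le\nu+m$.

**Step 2: success limits $e^I$.** The number

$$J_i=k_i-X_i=\left\lfloor\frac{b_i-z_i+(m-1)\delta}{2\delta}\right\rfloor+\nu+1$$

depends only on $b_i$ and $z_i$.

Fix $b$ and $c$, and consider the successful pairs $(a,X)$ that produce them. All these pairs have the same $z$, namely the replayer's output. Hence they have the same $J$. Each pair is determined by its $X$. By (3), the sum of $2^{-N}e^I$ over these pairs is at most

$$\prod_i\frac{p_{J_i}+p_{J_i+1}}{2g_{J_i}}=1 .$$

There are at most $(\Omega+2\delta)^N$ values of $b$ and $2^\ell$ values of $c$. Therefore

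$$\mathbb E\left[\mathbf 1_{\rm success}\,e^I\right]\le2^\ell(1+2\delta/\Omega)^N . \tag{7}$$

**Step 3: $I$ is large whatever the recorder does.** Given $a$, the $k_i$ are fixed. By (4),

$$I-Nr_M=\sum_i(2X_i-1)\lambda_{k_i}.$$

This is a sum of independent centred terms, each bounded in absolute value by $1/(\nu+1)$ according to (5). Put $y=\sqrt{2N\Lambda'}/(\nu+1)$. Hoeffding's inequality gives

$$\Pr[I<Nr_M-y]\le e^{-\Lambda'}=\frac{1-\eta}{2}.$$

So with probability at least $(1-\eta)/2$, the scheme succeeds and $I\ge Nr_M-y$. The left side of (7) is thus at least $e^{Nr_M-y-\Lambda'}$. Taking logarithms and letting $\Omega\to\infty$ proves the claim. ∎

## Appendix D. Steps to record and replay in near-linear time

We prove Theorem 1(c).

### D.1 Facts about the polar transform

For a bit $U$ and side information $W$, define

$$Z(U\mid W)=2\,\mathbb E\sqrt{\Pr[U=0\mid W]\Pr[U=1\mid W]} .$$

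Take $n=2^d$ independent copies of a bit with side information. Arıkan's transform maps the $n$ bits invertibly to $U_1,\dots,U_n$. We use three standard facts [13, 14].

- **(P1)** For uniformly random $i$, the parameter $Z(U_i\mid U_{<i},\text{all side information})$ is distributed as the term $Z_d$ of a random sequence. At each step, a fair coin replaces $Z$ either by $Z^2$ or by a number $Z^-$ with $Z\sqrt{2-Z^2}\le Z^-\le2Z-Z^2$.
- **(P2)** The conditional probabilities of $U_1,\dots,U_n$, each given its predecessors and the side information, can be computed successively in $O(n\log n)$ operations.
- **(P3)** $Z(U\mid W)^2\le H(U\mid W)\le\log_2(1+Z(U\mid W))$.

The lower bound in (P1) is usually stated for channels. It also holds for sources. Indeed, $Z^-=\mathbb E(\zeta_1^2+\zeta_2^2-\zeta_1^2\zeta_2^2)^{1/2}$, where $\zeta_1,\zeta_2\in[0,1]$ are independent with mean $Z$, and this expression is convex in each variable.

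The next lemma is a form of the known speed of polarization [16]. We include a proof because its constants must not depend on $m$.

**Lemma 7.** There are absolute constants $c_1,\kappa_1>0$ such that, for even $d$ and $\xi=2^{-c_1d^2}$,

$$\Pr[\xi<Z_d<1-\xi]=O(n^{-\kappa_1}),$$

with an absolute implied constant.

*Proof.* We may assume that $d$ is large. Put $\psi(Z)=\sqrt{Z(1-Z)}$. We have

$$1-Z\sqrt{2-Z^2}=\frac{(1-Z^2)^2}{1+Z\sqrt{2-Z^2}}\le(1-Z)(1-Z^2).$$

So one step multiplies $\psi$ by $\sqrt{Z(1+Z)}$, or by at most $\sqrt{(2-Z)(1-Z^2)}$.

By the Cauchy–Schwarz inequality, the mean of these two factors is at most $\sqrt{1-Z^2(1-Z)/2}$. This is less than one on $(0,1)$. At both endpoints the mean equals $1/\sqrt2$. By continuity, the mean is at most an absolute constant $\mu<1$.

Hence $\mathbb E\psi(Z_{d/2})\le\mu^{d/2}$. By Markov's inequality, except with probability $\mu^{d/4}$, one of the quantities $Q=Z$ and $Q=1-Z^2$ is at most $\zeta=4\mu^{d/2}$ at step $d/2$. We follow that quantity through the remaining steps.

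By (P1), for either choice of $Q$, one outcome of the coin gives at most $Q^2$ and the other gives at most $2Q$. While $Q\le1/4$, the process $\sqrt Q$ is therefore a supermartingale, because $(1/2+\sqrt2)/2<1$. By the maximal inequality, $Q$ stays at or below $\sqrt\zeta$ except with probability $\zeta^{1/4}$.

By Hoeffding's inequality, at least $d/8$ of the last $d/2$ steps are squarings, except with probability $e^{-d/16}$. Outside these exceptional events, each squaring multiplies $Q$ by at most $\sqrt\zeta$. The final value is then at most $2^{d/2}\zeta^{d/16}\le2^{-c_1d^2}$. Since $1-Z\le1-Z^2$, the lemma follows. ∎

### D.2 The scheme

Split the array into blocks of length $n=2^d$, with $d$ even and $\sqrt N/4<n\le\sqrt N$. Pad the last block with zeros.

Within a block, the target law is $Y_i=A_i-K_i\bmod q$, where the $K_i\sim p$ are independent of each other and of $(A,X)$. Apply the polar transform to each of the $L$ binary digits of $Y$, starting with the least significant. List the resulting bits as $U_1,\dots,U_{nL}$. Define

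$$Z_i^A=Z(U_i\mid U_{<i},A),\qquad Z_i^B=Z(U_i\mid U_{<i},B),$$

and let $H_i^A$ and $H_i^B$ be the corresponding conditional entropies.

For each digit, the lower digits count as side information, so Lemma 7 applies. All but $O(Ln^{1-\kappa_1})$ indices therefore have both parameters outside $(\xi,1-\xi)$.

The recorder uses independent public numbers $\omega_i$, uniform on $[0,1]$. It sets $U_i=1$ exactly when

$$\omega_i<\pi_i:=\Pr[U_i=1\mid U_{<i},A].$$

This produces the target law exactly, so the accuracy requirement always holds.

The replayer recovers the bits in order, by the first of these rules that applies.

1. If $Z_i^B\le\xi$, it takes the likelier value given the earlier bits and $B$.
2. If $Z_i^A\ge1-\xi$, it takes $U_i=1$ exactly when $\omega_i<1/2$.
3. Otherwise it reads $U_i$ from the certificate.

It rejects if it meets a conditioning event of probability zero, or if some $J_i$ falls outside $\{0,\dots,m\}$.

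By Lemma 6, the joint law does not depend on $a$, $b$ or $\delta$. The assignment of rules to indices is therefore a fixed table. The single-digit probabilities come from reducing $p$ and $g$ modulo $2,4,\dots,q$, which takes $O(m)$ operations. Fact (P2) now gives the running time.

### D.3 Failure probability and length

Suppose that each rule is applied with the correct earlier bits. Rule 1 then errs with probability at most $Z_i^B\le\xi$. By Jensen's inequality, rule 2 errs with probability

$$\mathbb E\left|\pi_i-\tfrac12\right|\le\tfrac12\sqrt{1-(Z_i^A)^2}\le\sqrt\xi .$$

A union bound over the first error bounds the total failure probability by $2NL\sqrt\xi$. This is at most $N^{-c_0\log N}\log_22m$ for large $N$.

Since $B=A-X$ and $X$ is independent of $(A,Y)$, we have $H_i^B\ge H_i^A$ for every $i$. Also, $B$ is uniform and independent of $K-X$. The chain rule and Lemma 5 therefore give

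$$\sum_i(H_i^B-H_i^A)=H(Y\mid B)-H(Y\mid A)=nR_m .$$

Consider an index covered by rule 3 whose two parameters lie outside $(\xi,1-\xi)$. It has $Z_i^B\ge1-\xi$ and $Z_i^A\le\xi$. By (P3), it contributes at least $1-4\xi$ to the sum. A block therefore stores at most

$$nR_m+4\xi nL+O(Ln^{1-\kappa_1})$$

bits. Summing over the $\lceil N/n\rceil$ blocks proves Theorem 1(c), with $\kappa=\min\{\kappa_1,1\}/2$. ∎

## Appendix E. Steps to guarantee replay

**Proof of Theorem 2(a).** Use $\alpha$ and $\beta$ from Appendix A. Split the array into blocks of length $n\le\gamma m$, with equality except possibly in the last block.

For each block, take a public sequence of independent uniform vectors $y^{(1)},y^{(2)},\dots$ in $\mathbb Z_{m+1}^n$. The recorder finds the first index $\chi$ such that $\alpha_i\not\equiv y_i^{(\chi)}\pmod{m+1}$ for all $i$ in the block.

Let $K_i\in\{1,\dots,m\}$ be the residue of $\alpha_i-y_i^{(\chi)}$. These residues are independent and uniform. If $|a_i-b_i|\le\delta$, the residue of $\beta_i-y_i^{(\chi)}$ is $K_i-X_i\in\{0,\dots,m\}$. So the index $\chi$ is enough to recover the labels.

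The index is geometric with mean $\bar\chi=(1+1/m)^n\le e^\gamma$, which gives the running time. Put $k=\lceil\log_2\bar\chi\rceil$. Write $\lfloor(\chi-1)/2^k\rfloor$ in unary, followed by the $k$ low bits of $\chi-1$. The expected length is at most $k+2\le\log_2\bar\chi+3$. Summing over the blocks proves (a). ∎

**Proof of Theorem 2(b).** There are countably many pairs $(a,b)$. So for almost every value of the random numbers, the scheme is correct on all admissible pairs. Fix such a value.

Let $\mathcal D_{c,z}$ be the set of $a\in\{1,\dots,\Omega\}^N$ with output $(c,z)$. It lies in a box with at most $2m\delta$ integers per side.

Thicken this set by $\pm\delta$ in one coordinate direction at a time. Each occupied line has at most $2m\delta$ points and gains at least $2\delta$. The fully thickened set is therefore larger by a factor of at least $(1+1/m)^N$.

For fixed $c$, the thickened sets of different $z$ are disjoint, because a common point would have to be decoded in two ways. Thus at most $(\Omega+2\delta)^N(1+1/m)^{-N}$ inputs share a certificate.

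For uniform $a$, the certificate has entropy at least

$$N\log_2(1+1/m)-N\log_2(1+2\delta/\Omega).$$

This bounds its expected prefix-free length from below. Average over the random numbers and let $\Omega\to\infty$. ∎

**Proof of Theorem 2(c).** We use the syndrome construction described in [19]. Choose a prime larger than $N$ and larger than twice every possible $|w_i|$. Append the sums $\sum_iw_i\,i^k$ modulo this prime, for $k=1,\dots,2S$.

Once $\chi$ is known, the replayer in (a) works one component at a time. So at most $S$ of its labels are wrong. Subtracting its own sums gives the syndrome of an error vector of weight at most $S$.

Any $2S$ columns of the matrix $(i^k)$ are linearly independent, by the Vandermonde determinant. The error vector is therefore unique, and Reed–Solomon decoding finds it. The residues determine the labels because the prime exceeds twice their range. ∎
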